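\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ergodicity and invariant measures in every direction\\ of the trihexagonal tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Hooper proved that the refractive flow on the trihexagonal tiling is ergodic in almost every direction, and asked whether it is ergodic in every non-lattice direction. We show that it is, and we determine all locally finite ergodic invariant measures in each of these directions. They are the Maharam measures, unless an explicit series built from the continued fraction of the direction converges. When it converges there is exactly one further measure, up to scaling and symmetry. This happens for a set of directions of Hausdorff dimension $1/2$.
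\end{abstract}

\section{Introduction}

Tile the plane by regular hexagons and equilateral triangles of side one, with a tile of each kind along every edge. Let a ray of light travel at unit speed and be refracted with coefficient $-1$ whenever it crosses an edge. We identify the plane with $\mathbb C$, write $\omega$ for the cube root of unity of argument $2\pi/3$, and place the centers of the hexagons at the points of $2\Lambda$, where $\Lambda=\Z[\omega]$.

This flow was analyzed by Davis and Hooper \cite{DH}. A ray crosses hexagons in only three directions $\theta$, $\theta\pm\frac{2\pi}3$, and always passes their centers on the same side. The flow therefore splits into flows $T_{\theta,+}$ and $T_{\theta,-}$, on spaces $X_{\theta,+}$ and $X_{\theta,-}$ of unit vectors, each preserving a Lebesgue measure. Call $\theta$ a \emph{lattice direction} if it is parallel to a vector of $\Lambda$. In a lattice direction the non-singular trajectories are all periodic or all drift-periodic \cite[Theorem 1.6]{DH}. The main theorem of \cite{DH} gives ergodicity when an associated hyperbolic geodesic accumulates in a certain cusp neighborhood. This holds for almost every $\theta$, but fails for instance in the direction of $(\sqrt2,3)$. Our first result removes the condition and answers \cite[Question 1.9]{DH}.

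\begin{theorem}[Ergodic directions]\label{thm:ergodic}
In every non-lattice direction $\theta$, Lebesgue measure is ergodic for $T_{\theta,+}$ and for $T_{\theta,-}$.
\end{theorem}

In every such direction, then, almost every ray is dense in the complement of the periodic family of triangles described in \cite[Lemma 2.7]{DH}.

Our main result describes all the invariant measures. Measures are understood to be nonzero and carried by the non-singular trajectories. A measure is \emph{locally finite} if it is finite over every bounded subset of the plane. Given a homomorphism $\chi:2\Lambda\to\R_{>0}$, a locally finite invariant measure $m$ is \emph{$\chi$-Maharam} if $m(B+w)=\chi(w)m(B)$ for all Borel sets $B$ and all $w\in2\Lambda$. Lebesgue measure is the case $\chi=1$.

Symmetries of the tiling reduce everything to the flows $T_{\theta,+}$ with $\frac\pi3<\theta<\frac{2\pi}3$ \cite[Proposition 2.6]{DH}. For such $\theta$ we put
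\[
\beta=\frac{2}{1+\sqrt3\cot\theta}\in(1,\infty).
\]
The lattice directions are those with $\beta$ rational, and the drift-periodic ones are those where the numerator of $\beta$ is divisible by $3$. Two fractions $p/q$ and $s/r$ are \emph{neighbors} if $|qs-pr|=1$.

\begin{definition}
A \emph{ladder} for $\beta$ is a sequence $\frac{p_0}{q_0},\frac{s_0}{r_0},\frac{p_1}{q_1},\frac{s_1}{r_1},\dots$ of continued fraction convergents of $\beta$, with strictly increasing denominators, such that consecutive terms are neighbors, each $p_n$ is divisible by $3$, and
\[
k_n=\fl{r_n/q_n}\longrightarrow\infty .
\]
Let $\epsilon_n=\pm1$ be the sign of $\beta-p_n/q_n$. We define $\cS\in[1,\infty]$ to be the constant term of the product
\begin{equation}\label{eq:product}
\prod_{n\ge0}f_{k_n}(z^{\epsilon_n}),\qquad\text{where}\quad f_k(z)=1+\frac2k\,(1+z+\dots+z^{k-1}),
\end{equation}
that is, the increasing limit of the constant terms of the partial products.
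\end{definition}

\begin{theorem}[Invariant measures]\label{thm:main}
Let $\theta\in(\frac\pi3,\frac{2\pi}3)$ be a non-lattice direction, and consider the flow $T_{\theta,+}$.
\begin{enumerate}
\item[(a)] For each $\chi$ there is a $\chi$-Maharam measure $m_\chi$, unique up to scaling.
\item[(b)] Suppose $\beta$ has no ladder, or has a ladder with $\cS=\infty$. Then the locally finite ergodic invariant measures are exactly the multiples of the measures $m_\chi$.
\item[(c)] Suppose $\beta$ has a ladder with $\cS<\infty$. Then there is a locally finite ergodic invariant measure $\nu$ which is preserved by the horizontal translations in $2\Lambda$ and is singular to its images under all the others. The locally finite ergodic invariant measures that are not Maharam are exactly the multiples of the images of $\nu$ under the maps $z\mapsto\omega^iz+w$, with $i\in\Z/3\Z$ and $w\in2\Lambda$.
\item[(d)] The measure $m_\chi$ fails to be ergodic if and only if $\beta$ has a ladder with $\sum1/k_n<\infty$ whose signs $\epsilon_n$ are eventually equal to a constant $\epsilon$, and $\chi(w)=\exp\big(t\epsilon\Im(\omega^iw)\big)$ for some $t>0$ and some $i$.
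\end{enumerate}
\end{theorem}

Call $\theta$ \emph{exceptional} if it falls under (c).

\begin{theorem}[Exceptional directions]\label{thm:dimension}
The set of exceptional directions has Hausdorff dimension $1/2$.
\end{theorem}

A badly approximable $\beta$ has no ladder. So the direction of $(\sqrt2,3)$, for which $\beta=6-2\sqrt6$, falls under (b). The next two examples, verified in \S\ref{sect:exceptional}, show that the signs $\epsilon_n$ affect the answer.

\begin{example}\label{ex:constant}
Let $\beta=[3;a_0,3,a_1,3,\dots]$ with $2\le a_n\to\infty$. The direction is exceptional if and only if $\sum1/a_n<\infty$. In that case $\nu$ lives over a half-plane, and three rays of Maharam measures are not ergodic.
\end{example}

\begin{example}\label{ex:alternating}
Let $\beta=[3;a_0,1,2,a_1,1,2,\dots]$ with $a_n=\fl{\lambda^n}$ and $\lambda>1$. The direction is exceptional if and only if $\lambda>3$. Every Maharam measure is ergodic here, so $\nu$ is not an ergodic component of any of them.
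\end{example}

The proofs use a section on which the flow becomes a walk on $\Lambda$ with steps $1,\omega,\omega^2$, driven by a rotation. Close to a drift-periodic direction, the walk drifts along each of these three vectors in turn, and traces large triangles. A measure that is not Maharam must confine the walk, at all large scales, to the sides of the triangles parallel to one fixed vector. This forces a ladder and determines the measure. In the factor $f_k$ of \eqref{eq:product}, the term $1$ accounts for the chosen side of a triangle and the rest accounts for the other two sides.

\subsection{Context and questions}

\subsubsection{Ergodicity}
The proof of ergodicity in \cite{DH} rests on the strip criterion of Hubert and Weiss \cite{HW}. Our proof of Theorem \ref{thm:ergodic} follows the older essential value method, which Conze and Keane \cite{CK} applied to the cocycle $1_{[0,1/2)}-1_{[1/2,1)}$. Conze and Pi\k{e}kniewska \cite{CP} developed that method for vector-valued step cocycles. Once the section is written down, Theorem \ref{thm:ergodic} is a short application of these ideas, and most of our work goes into Theorem \ref{thm:main}.

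\subsubsection{Locally finite measures}
Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} showed that for certain two-valued cocycles, over every irrational rotation, the locally finite ergodic measures are the Maharam measures. This settles the problem for the infinite staircase \cite{HHW}, whose generic points have since been studied by Dolgopyat and Sarig \cite{DS}. The same classification holds in Hooper's renormalizable directions \cite{Ho}, and for Tumarkin's skew products of periodic type \cite{Tu}. For the trihexagonal tiling, it is noted in \cite{DH} that \cite{Ho} gives the classification on a set of directions of dimension greater than $1/2$. Theorems \ref{thm:main} and \ref{thm:dimension} give it off a set of dimension exactly $1/2$, and show how it fails on that set.

Other measures are known to occur for step cocycles whose discontinuities are tuned to the rotation; see Conze \cite{Co} and Chaika \cite{Ch}. In our case the cocycle is fixed, its discontinuities are rational, and Lebesgue measure is always ergodic.

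We take from \cite{ANSS} the plan of studying the group of translations under which a measure is quasi-invariant; see also \cite{Sa}. Part (a) of Theorem \ref{thm:main} is a version of known results on quasi-invariant measures for rotations \cite{CG,DY}, and we include a short proof along the same lines. Infinite products of positive Laurent polynomials play a related role in the work of Baker and Handelman \cite{BH}. The dimension count is modeled on Good's theorem \cite{Go}.

\begin{question}
Which $\Z^d$-covers of square-tiled surfaces have a direction in which Lebesgue measure is ergodic but some locally finite ergodic measure is not Maharam?
\end{question}

\subsection{Outline of paper}
\begin{itemize}
\item In \S\ref{sect:skew} we pass from the tiling to a skew product over a rotation.
\item In \S\ref{sect:approx} we compare the skew product with its rational approximations and prove Theorem \ref{thm:ergodic}.
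\item In \S\ref{sect:maharam} we construct the Maharam measures.
\item In \S\ref{sect:other} we show that any other ergodic measure forces a ladder.
\item In \S\ref{sect:product} we show that the finiteness of $\cS$ survives bounded changes in the $k_n$.
\item In \S\ref{sect:strips} we construct $\nu$ and prove Theorem \ref{thm:main}.
\item In \S\ref{sect:exceptional} we treat the examples and prove Theorem \ref{thm:dimension}.
\end{itemize}

\section{From the tiling to a skew product}\label{sect:skew}

Fix a non-lattice direction $\theta\in(\frac\pi3,\frac{2\pi}3)$, and put $\alpha=1/\beta=\frac12+\frac{\sqrt3}2\cot\theta$. For $0<y<1$, $i\in\Z/3\Z$ and $c\in2\Lambda$, let $(y,i,c)$ denote the unit vector at $c+y\omega^i$ with direction $\theta+2\pi i/3$. Its base point lies on the short diagonal of a rhombus $R^i_c$, one of three into which the hexagon centered at $c$ is cut.

We use the following from \cite[Lemma 3.1 and Theorem 3.4]{DH}. These vectors form a section for $T_{\theta,+}$, with return times bounded above and below, on which Lebesgue measure induces a multiple of $dy$. The return map is that of the straight-line flow in direction $\theta$ on a surface glued from the rhombi, each turned so that $\omega^i$ points to the right. The upper left edge of $R^i_c$ is glued to the lower right edge of $R^{i-1}_{c-2\omega^{i-1}}$, and its upper right edge to the lower left edge of $R^{i-1}_{c+2\omega^i}$.

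The next diagonal lies $\sqrt3/2$ higher and is offset by $1/2$, so the return map is
\begin{equation}\label{eq:return}
(y,i,c)\longmapsto
\begin{cases}
(y+\alpha,\ i-1,\ c-2\omega^{i-1})&\text{if }y<1-\alpha,\\
(y+\alpha-1,\ i-1,\ c+2\omega^{i})&\text{if }y>1-\alpha.
\end{cases}
\end{equation}

Let $\T=\R/3\Z$ and $\phi(x)=\omega^{\fl x}$. We define maps of $\T\times\Lambda$ by
\[
\Phi(x,\xi)=(x+\beta,\ \xi+\phi(x)),\qquad \tau_\eta(x,\xi)=(x,\ \xi+\eta),\qquad \rho(x,\xi)=(x+1,\ \omega\xi).
\]
Both $\rho$ and the translations $\tau_\eta$, $\eta\in\Lambda$, commute with $\Phi$. We write $\Phi^n(x,\xi)=(x+n\beta,\xi+\phi_n(x))$ for $n\in\Z$, and call the points of $\Z+\beta\Z$ \emph{singular}.

\begin{proposition}\label{prop:section}
Off the singular trajectories, the first return map of $T_{\theta,+}$ to the section $\{y>1-\alpha\}$ is conjugate to $\Phi$. Translation by $w\in2\Lambda$ corresponds to $\tau_{-\bar w/2}$, and multiplication by $\omega$ corresponds to $\tau_1\rho^{-1}$.
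\end{proposition}

\begin{proof}
Let $g_0=0$, $g_1=1$, $g_2=1+\omega$, so that $g_{i+1}=g_i+\omega^i=1+\omega g_i$. Put
\[
x=\beta(1-y)-i-1,\qquad \xi=-\overline{(c/2-g_i)} .
\]
On the section, $0<\beta(1-y)<1$. So $\fl x=-i-1$, and $(x,\xi)$ is a system of coordinates there. The first branch of \eqref{eq:return} preserves $\xi$, and the second adds $\omega^{-i-1}=\phi(x)$ to it. A first return uses the second branch once and then the first branch some number $n-1$ of times. It replaces $(y,i)$ by $(y+n\alpha-1,i-n)$, and so replaces $x$ by $x+\beta$. The two symmetries act by $(y,i,c)\mapsto(y,i,c+w)$ and $(y,i,c)\mapsto(y,i+1,\omega c)$, which gives the last assertion.
\end{proof}

The return times to this section are bounded above and below. Hence locally finite invariant measures for the flow correspond to $\Phi$-invariant measures, carried by non-singular points, that are finite on each $\T\times\{\xi\}$. The correspondence respects ergodicity and Lebesgue measure. From now on we work with $\Phi$, and regard $\chi$ as a homomorphism on $\Lambda$. We write
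\[
m_\xi=m(\,\cdot\times\{\xi\}),\qquad \ell(a+b\omega)=b,\qquad \psi=\ell\circ\phi .
\]
Note that $\ell(-\bar w/2)=\Im(w)/\sqrt3$, so $\ell$ measures height in the tiling.

We will use the ergodic decomposition of $\sigma$-finite invariant measures \cite[\S2.2]{Aa}: such a measure is an integral of ergodic ones. If it is locally finite, then so are almost all of its components, because there are only countably many sets $\T\times\{\xi\}$.

\section{Rational approximations}\label{sect:approx}

\subsection{Gaps}

Call a reduced fraction $p/q$ an \emph{approximant} if no fraction with smaller denominator lies between it and $\beta$. We always write $\delta=q\beta-p$. Let $P_n/Q_n$ be the convergents of $\beta$; we ignore the first few. The convergents and intermediate fractions are approximants, and they include $(P_{n+1}\pm P_n)/(Q_{n+1}\pm Q_n)$.

Let $p/q$ be an approximant. Each integer $t$ is uniquely of the form $iq-jp$ with $0\le j<q$. Put
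\[
d_t=i-j\beta=(t-j\delta)/q .
\]
By the definition of an approximant, $i-j\beta$ and $i-jp/q$ have the same sign whenever $|j|<q$. So $d_t$ increases with $t$. We call $G_t=[d_t,d_{t+1})$ the \emph{$q$-gap} of index $t$, and write $t_q(x)$ for the index of the gap containing $x$. Since $d_{t+q}=d_t+1$, the $q$-gaps partition $\T$, where they are indexed by $\Z/3q\Z$. The partitions become finer as $q$ grows.

\begin{lemma}\label{lem:gaps}
Let $p/q$ be an approximant and $x\in G_t$.
\begin{enumerate}
\item[(a)] The length of $G_t$ differs from $1/q$ by less than $|\delta|$.
\item[(b)] We have $\fl{x+j\beta}=\fl{(t+jp)/q}$ for $0\le j<q$.
\item[(c)] The difference $t_q(x)-\sum_{j=0}^{q-1}\fl{x+j\beta}$ does not depend on $x$. In particular, $t_q(x+\beta)=t_q(x)+p$ if $\dist(x,\Z)>|\delta|$.
\item[(d)] Suppose $3\mid p$. Then $\phi_q(x)=\omega^t$ if $q\equiv1\pmod 3$, and $\phi_q(x)=-\omega^{-t-1}$ if $q\equiv-1\pmod3$.
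\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the formula for $d_t$. For (b), note that $i-j\beta\le x$ if and only if $iq-jp\le t$. The sum in (c) increases by one at each $d_t$ and is constant in between. Replacing $x$ by $x+\beta$ changes it by $p+\fl{x+\delta}-\fl x$.

In (d), the numbers $t+jp$ run modulo $3q$ through the residues congruent to $t$ modulo $3$. We count how many lie in each block $[iq,(i+1)q)$. If $q\equiv1$, the counts are equal except for a surplus of one when $i\equiv t$. If $q\equiv-1$, they are equal except for a deficit of one when $i\equiv-t-1$. Now use (b) and $1+\omega+\omega^2=0$.
\end{proof}

Suppose $3\mid p$. In both cases of (d), the function $\ell\circ\phi_q$ takes the values
\begin{equation}\label{eq:order}
\dots,\ 0,\ 1,\ -1,\ 0,\ 1,\ -1,\ \dots
\end{equation}
on consecutive gaps, read from left to right. We call the gaps with $\phi_q=\pm1$ \emph{horizontal}, and write $A_q\subset\T$ for their union. On the other gaps, $\phi_q$ is $\pm\omega$ or $\pm\omega^2$. Note also that $\Phi^q$ moves the first coordinate by $\delta$.

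Let $\cA$ be the set of fractions $P_n/Q_n$ and $(P_{n+1}\pm P_n)/(Q_{n+1}\pm Q_n)$ whose numerators are divisible by $3$.

\begin{lemma}\label{lem:A}
The set $\cA$ is infinite, and $\delta\to0$ along it. For $p/q\in\cA$, any two adjacent $q$-gaps have total length at least $|\delta|$.
\end{lemma}

\begin{proof}
For each $n$, one of $P_n$, $P_{n+1}$, $P_{n+1}\pm P_n$ is divisible by $3$. Let $\Delta_n=|Q_n\beta-P_n|$. Two distinct points $i-j\beta$ and $i'-j'\beta$ with $|j-j'|<Q_{n+1}$ are at least $\Delta_n$ apart. If $q$ is $Q_n$ or $Q_{n+1}-Q_n$, then every gap has length at least $\Delta_n$, while $|\delta|<2\Delta_n$. If $q=Q_{n+1}+Q_n<2Q_{n+1}$, then among any three points $d_t$ there are two with $|j-j'|<Q_{n+1}$, while $|\delta|<\Delta_n$.
\end{proof}

\begin{lemma}\label{lem:neighbors}
Let $p/q$ and $s/r$ be neighboring convergents with $q<r$.
\begin{enumerate}
\item[(a)] The integer $qs-pr$ is the sign of $\delta$. We have $\big|\frac1{q|\delta|}-\frac rq\big|<1$, and every $r$-gap is shorter than $3|\delta|$.
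\item[(b)] The number of $r$-gaps in $\kappa$ consecutive $q$-gaps differs from $\kappa r/q$ by less than $1$.
\item[(c)] Let $\pi(v)$ be the index of the $q$-gap containing the $r$-gap of index $v$. Then $\pi(v+s)=\pi(v)+p$ for all $v$ outside one residue class modulo $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=r\beta-s$. Then $|\gamma|<|\delta|$ and $qs-pr=r\delta-q\gamma$. This gives the first two claims of (a), and also $1/r<2|\delta|$. The third claim follows from Lemma \ref{lem:gaps}(a).

For $0\le j<q$, the point $i-j\beta$ has the indices $t=iq-jp$ and $v=ir-js$. They satisfy $v=rt/q-(qs-pr)j/q$, which proves (b).

By Lemma \ref{lem:gaps}(b,c), the difference $\pi(v)-\sum_{j=0}^{q-1}\fl{(v+js)/r}$ is constant. So
\[
\pi(v+s)-\pi(v)=\fl{(v+qs)/r}-\fl{v/r}=p+\fl{(v\pm1)/r}-\fl{v/r},
\]
which proves (c).
\end{proof}

\subsection{Ergodicity of Lebesgue measure}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
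Choose a sequence in $\cA$ along which $\phi_q$ has a fixed value $\sigma=\pm1$ on $A_q$, and along which $1_{A_q}$ converges weakly. By Lemma \ref{lem:gaps}(c), the limit is invariant under $x\mapsto x+\beta$, and so is constant. The sets $A_q$, $A_q+1$, $A_q+2$ partition $\T$, so the constant is $1/3$.

Let $B$ be a $\Phi$-invariant set, and put $b_\xi(x)=1_B(x,\xi)$. Then $b_{\xi+\sigma}(x+\delta)=b_\xi(x)$ for almost every $x\in A_q$. Translation is continuous in $L^1$, so
\[
\frac13\int_\T|b_{\xi+\sigma}-b_\xi|=\lim\int_{A_q}|b_{\xi+\sigma}-b_\xi|=0 .
\]
Thus $B$ is $\tau_1$-invariant up to a null set. The same holds for $\rho^{-1}B$, so $B$ is also $\tau_\omega$-invariant. Hence $b_\xi$ does not depend on $\xi$. It is then invariant under an irrational rotation, and so is constant.
\end{proof}

\section{Maharam measures}\label{sect:maharam}

A locally finite $\Phi$-invariant measure has no atoms. Indeed, $|\phi_q|=1$ for every $p/q\in\cA$, so each orbit has infinitely many points in a bounded set. In particular we may ignore the singular points.

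We obtain invariant measures as limits of periodic data. A \emph{weight} for a convergent $p/q$ is a function $W:\Z/3q\Z\times\Lambda\to[0,\infty)$ such that
\[
W(t+p,\ \xi+\omega^{\fl{t/q}})=W(t,\xi).
\]
We regard $W(t,\xi)$ as the mass of $G_t\times\{\xi\}$, and extend $W$ additively to unions of such sets.

\begin{lemma}\label{lem:limit}
Let $W_n$ be weights for a sequence of convergents with denominators tending to infinity. Suppose that $\sup_nW_n(\T\times\{\xi\})<\infty$ for each $\xi$. Then there is a locally finite invariant measure $m$, possibly zero, such that along a subsequence
\[
W_n(G\times\{\xi\})\to m(G\times\{\xi\})
\]
for all $\xi$ and all gaps $G$ of all convergents.
\end{lemma}

\begin{proof}
Code $x\in\T$ by the sequence $(\fl{x+j\beta}\bmod3)_{j\in\Z}$, and let $\Omega$ be the closure of the set of these sequences. The coding is injective and sends gaps to cylinder sets. It misses only countably many points of $\Omega$, namely the left-hand limits at singular points. The shift has no periodic point in $\Omega$.

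Place the mass $W_n(t,\xi)$ at the point $\big((\fl{(t+jp)/q}\bmod 3)_{j\in\Z},\ \xi\big)$. The resulting measure on $(\Z/3\Z)^\Z\times\Lambda$ is invariant under the homeomorphism $(w,\xi)\mapsto(\operatorname{shift}(w),\ \xi+\omega^{w_0})$. Pass to a subsequence that converges on all compact open sets. The limit is locally finite and invariant. By Lemma \ref{lem:gaps}(b) it is carried by $\Omega\times\Lambda$. The identity $|\phi_q|=1$ extends to $\Omega$ by continuity, so the limit has no atoms. It is therefore a measure on $\T\times\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Infinitely many convergents $s/r$ have $3\nmid s$. For these, $v\mapsto v+s$ is a cyclic permutation of $\Z/3r\Z$, and $\sum_v\omega^{\fl{v/r}}=0$. So there is a function $U:\Z/3r\Z\to\Lambda$ with
\begin{equation}\label{eq:U}
U(v+s)-U(v)=\omega^{\fl{v/r}} .
\end{equation}
Then $\chi(\xi-U(v))$ is a weight. Scale it to give $\T\times\{0\}$ mass one. Lemma \ref{lem:limit} produces a $\chi$-Maharam measure.

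For uniqueness, let $m$ be $\chi$-Maharam and suppose $\mu=m_0$ has mass one. Invariance means that $\mu(E+j\beta)=\int_E\chi(\phi_j)^{-1}d\mu$. Let $N$ be the denominator of a convergent of $\beta/3$, and fix $x\in\T$. Let $\Delta$ be the least distance between two of the points $x+j\beta$, $0\le j<N$. By the three distance theorem, consecutive points are less than $2\Delta$ apart. So the translates $I+j\beta$ of $I=(x-\Delta,x+\Delta)$ cover $\T$ with multiplicity at most two. Each $\phi_j$ with $j<N$ therefore has at most six jumps on $I$, each of size $\sqrt3$. Summing over $j$ gives
\[
C^{-1}\le\mu(I)\sum_{j=0}^{N-1}\chi(\phi_j(x))^{-1}\le C,
\]
where $C$ depends only on $\chi$. If $m'$ is a second such measure, then $m'_0(I)\le C^2m_0(I)$ for arbitrarily small intervals $I$ centered at any point. By differentiation of measures, $m'\le C^2m$.

So each $\chi$-Maharam measure dominates a positive multiple of any other. Let $a$ be the largest number with $m\ge am'$. If $m-am'$ were nonzero it would be $\chi$-Maharam, and $a$ could be increased. Hence $m=am'$.
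\end{proof}

\section{Measures that are not Maharam}\label{sect:other}

Let $m$ be a locally finite ergodic invariant measure. Each translate of $m$ is ergodic, so it is either proportional to $m$ or singular to $m$. Let $H\subset\Lambda$ be the group of $\eta$ for which $(\tau_\eta)_*m$ is proportional to $m$. Then $m$ is Maharam exactly when $H=\Lambda$.

\begin{lemma}\label{lem:key}
For $m$-almost every $(x,\xi)$ and every integer $L\ge1$, only finitely many $p/q\in\cA$ have the following property: there is a half-open interval $J$ of length $|\delta|$, on which $\phi_q$ takes no value in $H$, such that both $J$ and $J+\delta$ lie in $I=[x-L|\delta|,\ x+L|\delta|]$.
\end{lemma}

\begin{proof}
Suppose $p/q$ has this property, and let $E=\{\eta\in\Lambda\setminus H:|\eta|\le2L\}$. Given $y\in I$, choose $j$ with $y+j\delta\in J$. Then $y+(j+1)\delta\in I$, and both $|j|$ and $|j+1|$ are at most $2L$. The difference $\phi_{(j+1)q}(y)-\phi_{jq}(y)$ is not in $H$. Since $|\phi_q|=1$, one of its two terms lies in $E$.

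Thus every point of $I\times\{\xi\}$ is sent into $I\times(\xi+E)$ by one of the maps $\Phi^{jq}$ with $|j|\le2L$. These maps preserve $m$, so
\[
m_\xi(I)\le(4L+1)\sum_{\eta\in E}m_{\xi+\eta}(I).
\]
But $m_{\xi+\eta}$ is singular to $m_\xi$ for $\eta\in E$. By the Lebesgue--Besicovitch differentiation theorem, for $m_\xi$-almost every $x$ we have $m_{\xi+\eta}(I)/m_\xi(I)\to0$ as $\delta\to0$. So the inequality holds only finitely often.
\end{proof}

Any two of $1,\omega,\omega^2$ generate $\Lambda$, and applying $\rho$ to $m$ multiplies $H$ by $\omega$. So if $m$ is not Maharam, we can apply a power of $\rho$ to arrange that
\begin{equation}\label{eq:normal}
\omega\notin H\quad\text{and}\quad\omega^2\notin H .
\end{equation}

\begin{proposition}\label{prop:forced}
Let $m$ be a locally finite ergodic invariant measure satisfying \eqref{eq:normal}. Then:
\begin{enumerate}
\item[(a)] for $m$-almost every $(x,\xi)$, we have $\dist(x,\T\setminus A_q)/|\delta|\to\infty$ along $\cA$;
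\item[(b)] $m$ is $\tau_1$-invariant;
\item[(c)] $\beta$ has a ladder.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Off $A_q$ we have $\phi_q\notin H$. By Lemma \ref{lem:A}, each component of $\T\setminus A_q$ has length at least $|\delta|$. So if $\dist(x,\T\setminus A_q)\le L|\delta|$, then $p/q$ has the property in Lemma \ref{lem:key}, with $L+2$ in place of $L$.

(b) By (a), $\phi_q=\pm1$ on $J=[x,x+|\delta|)$ for almost every $(x,\xi)$ and all large $q$. Lemma \ref{lem:key} gives $1\in H$. Hence there is $a>0$ with $m_{\xi+1}=a\,m_\xi$ for all $\xi$.

Let $G$ be a horizontal $q$-gap, on which $\phi_q=\sigma$. Let $G^L$ be the set of points of $G$ at distance more than $L|\delta|$ from its ends. On $G^L$ we have $\phi_{\pm Lq}=\pm L\sigma$. So
\[
m_\xi(G)\ge m_\xi(G^L\pm L\delta)=m_{\xi\mp L\sigma}(G^L)=a^{\mp L\sigma}m_\xi(G^L).
\]
Choose the better sign and sum over $G$:
\[
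m_\xi\{x:\dist(x,\T\setminus A_q)>L|\delta|\}\le\min(a,a^{-1})^L\,m_\xi(\T).
\]
By (a), the left side tends to $m_\xi(\T)$ along $\cA$. Therefore $a=1$.

(c) The distance in (a) is at most $1/q+|\delta|$, so $q|\delta|\to0$ along $\cA$. By Legendre's theorem, all but finitely many members of $\cA$ are convergents.

Let $n$ be large, and suppose that neither $P_n$ nor $P_{n+1}$ is divisible by $3$. Then one of the fractions $(P_{n+1}\pm P_n)/(Q_{n+1}\pm Q_n)$ lies in $\cA$, and so is a convergent. Comparing denominators, it is $P_{n+2}/Q_{n+2}$ or $P_{n-1}/Q_{n-1}$. So any two consecutive convergents outside $\cA$ are immediately preceded or followed by a convergent in $\cA$ that is a neighbor of both.

Consecutive convergents cannot both lie in $\cA$. Hence, far enough out, two successive members of $\cA$ are separated by one, two or three convergents. One of these is a neighbor of both members. This is clear if there is one, and it follows from the previous paragraph if there are two. If there are three, the previous paragraph applies to the first two and to the last two, so the middle one works. Inserting these common neighbors gives the required sequence, and $k_n\to\infty$ by Lemma \ref{lem:neighbors}(a).
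\end{proof}

\section{The infinite product}\label{sect:product}

Fix positive integers $k_n$ and signs $\epsilon_n$. For an integer $d\ge0$, let
\[
\Pi_d(z)=\prod_{n\ge0}f_{k_n+d}(z^{\epsilon_n}).
\]
This is a formal series with coefficients in $[0,\infty]$, and $\cS$ is the constant term of $\Pi_0$. Let $V_n$ be independent random variables, with $V_n$ uniform on $\{0,\dots,k_n-1\}$. Expanding the product gives
\begin{equation}\label{eq:S}
\cS=\sum_{I}2^{|I|}\,\Prob\Big(\sum_{n\in I}\epsilon_nV_n=0\Big),
\end{equation}
where $I$ runs over the finite sets of indices. Our estimates in the next section determine the sides of the triangles only up to bounded errors, so we need the following lemma.

\begin{lemma}\label{lem:product}
If $\cS<\infty$, then $\sum1/k_n<\infty$ and every coefficient of every $\Pi_d$ is finite.
\end{lemma}

In particular, deleting finitely many factors does not affect whether $\cS$ is finite.

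\begin{proof}
The first claim holds because $\cS\ge\prod(1+2/k_n)$. For the second, fix $d,j\ge0$, and increase $k_n$ by $d$ only at the indices with $\epsilon_n=1$. We claim that the coefficient of $z^{-j}$ in the new product is finite.

This suffices. The claim with $j=0$, followed by its mirror image under $z\mapsto z^{-1}$, shows that $\Pi_d$ has finite constant term. The claim and its mirror image, applied to the sequence $k_n+d$ with no further increase, then give all coefficients of $\Pi_d$.

When $\epsilon_n=1$, let $V'_n$ be uniform on $\{0,\dots,k_n+d-1\}$. We couple it with $V_n$, independently for each $n$, so that $V_n\le V'_n\le V_n+d$. Fix $I$ with $a=|I|\ge1$. Let $X$ and $X'$ be the sums of $V_n$ and of $V'_n$ over the $n\in I$ with $\epsilon_n=1$. Let $Y$ be the sum of $V_n$ over the rest of $I$. We must bound
\[
\sum_I2^{|I|}\,\Prob(Y=X'+j).
\]
Put $L=2(d+j)+1$. We split the event according to whether $X'+j\ge La^2$.

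\emph{Large values.} Let $y_i=\Prob(Y=i)$. Then
\begin{equation}\label{eq:growth}
(i+1)\,y_{i+1}\le(i+a)\,y_i .
\end{equation}
To see this, consider pairs $(v,n)$, where $v$ is a vector of possible values of the summands of $Y$ with total $i+1$, and $v_n\ge1$. Count each pair with multiplicity $v_n$. Lowering $v_n$ by one is an injection into the pairs $(v',n)$ with total $i$, and the multiplicity becomes $v'_n+1$. This proves \eqref{eq:growth}.

If $i=X'+j\ge La^2$, then $0\le i-X\le(d+j)a\le i/2$. So \eqref{eq:growth} gives
\[
y_i\le(1+2a/i)^{(d+j)a}\,y_X\le e\,y_X .
\]
Since $Y$ is independent of $(X,X')$, this part of the event has probability at most $e\,\Prob(Y=X)$. Its total contribution is at most $e\cS$.

\emph{Small values.} On the rest of the event, the $a$ variables have sum at most $2La^2$. The probability of this is at most
\[
\binom{2La^2+a}{a}\prod_{n\in I}\frac1{k_n}\le(3eLa)^a\prod_{n\in I}\frac1{k_n}.
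\]
Since $\sum1/k_n<\infty$, for each $b>0$ there is $C_b$ such that $\prod_n(1+t/k_n)\le C_be^{bt}$ for all $t>0$. Taking $t=a/b$ gives
\[
\sum_{|I|=a}\ \prod_{n\in I}\frac1{k_n}\le C_b\,(eb/a)^a .
\]
So the contribution is at most $C_b\sum_a(6e^2Lb)^a$, which is finite for small $b$.
\end{proof}

\section{Nested strips}\label{sect:strips}

Throughout this section we fix a ladder for $\beta$. By Lemma \ref{lem:product} we may delete initial terms, so we assume that $p_n/q_n\in\cA$ and $k_n\ge5$ for all $n$. Write $\delta_n=q_n\beta-p_n$ and $A_n=A_{q_n}$. Inequalities between series in $z$ are meant coefficient by coefficient.

\subsection{Heights}

The fractions $p_n/q_n$ and $p_{n+1}/q_{n+1}$ are both neighbors of $s_n/r_n$. So $(p_{n+1},q_{n+1})$ is $\pm(p_n,q_n)$ plus a multiple of $(s_n,r_n)$. Since $3\nmid s_n$ and the denominators increase,
\begin{equation}\label{eq:c}
(p_{n+1},q_{n+1})=3c_n(s_n,r_n)\pm(p_n,q_n)\qquad\text{with an integer }c_n\ge1 .
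\end{equation}

The map $t\mapsto t+p_n$ permutes the $q_n$ horizontal $q_n$-gaps cyclically. By Lemma \ref{lem:gaps}(b,d), the sum of $\psi$ around this cycle is zero. So there is a \emph{height function} $u_n:A_n\to\Z$, constant on gaps, with
\begin{equation}\label{eq:u}
u_n(G_{t+p_n})=u_n(G_t)+\psi(G_t).
\end{equation}
It is unique up to an additive constant. We record its distribution in the Laurent polynomial
\[
N_n(z)=\sum_Gz^{u_n(G)},
\]
where $G$ runs over the horizontal $q_n$-gaps.

\begin{proposition}\label{prop:heights}
The constants can be chosen so that $u_{n+1}=u_n$ on $A_n\cap A_{n+1}$ for all $n$. With this choice,
\begin{equation}\label{eq:recursion}
\frac{k_n}{k_n+2}\,f_{k_n}(z^{\epsilon_n})\,N_n\ \le\ \frac{N_{n+1}}{c_nk_n}\ \le\ \frac{k_n+2}{k_n}\,f_{k_n+2}(z^{\epsilon_n})\,N_n .
\end{equation}
Each horizontal $q_n$-gap contains between $c_n(k_n-1)$ and $c_n(k_n+2)$ horizontal $q_{n+1}$-gaps.
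\end{proposition}

\begin{proof}
We drop the index $n$, and write $p'/q'$ for $p_{n+1}/q_{n+1}$. Let $u=\ell\circ U$, with $U$ as in \eqref{eq:U}. We regard $u$ as a function on $\T$ that is constant on $r$-gaps, and show that it restricts to both height functions.

\emph{Comparison with $p/q$.} By Lemma \ref{lem:neighbors}(a), $qs\equiv\epsilon\pmod{3r}$. Apply \eqref{eq:U} $q$ times and use Lemma \ref{lem:gaps}(b). For $x$ in the $r$-gap of index $v$, this gives
\begin{equation}\label{eq:slope}
u(v+\epsilon)-u(v)=u(v+qs)-u(v)=\ell(\phi_q(x)).
\end{equation}
So $u$ is constant on each horizontal $q$-gap $G_t$. By Lemma \ref{lem:neighbors}(b), every $q$-gap consists of $k$ or $k+1$ of the $r$-gaps. By Lemma \ref{lem:neighbors}(c), some $r$-gap $v$ in $G_t$ has $v+s$ in $G_{t+p}$. Hence $u$ satisfies \eqref{eq:u}, and we normalize $u$ so that $u=u_n$ on $A_n$.

Now travel along $\T$ in the direction $\epsilon$. By \eqref{eq:order}, $\ell\circ\phi_q$ equals $\epsilon$ on the $q$-gap after a horizontal gap $G$, and $-\epsilon$ on the one before. So \eqref{eq:slope} determines $u$ on all three gaps, and
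\[
M(z):=\sum_{v\in\Z/3r\Z}z^{u(v)}=\sum_Gz^{u_n(G)}B_G(z),\qquad
B_G=\kappa_0+\sum_{i=0}^{\kappa_1-1}z^{\epsilon i}+\sum_{i=1}^{\kappa_2}z^{\epsilon i}.
\]
Here $\kappa_0,\kappa_1,\kappa_2\in\{k,k+1\}$ count the $r$-gaps in $G$, in the gap after it, and in the gap before it.

\emph{Comparison with $p'/q'$.} List the indices of the horizontal $q'$-gaps as $t_0+jp'$, for $0\le j<q'$. They represent each class modulo $q'$ once. Apply Lemma \ref{lem:neighbors}(c) to $s/r$ and $p'/q'$, and choose $t_0$ so that the exceptional class comes last. Then there is $v_0$ such that the $j$th gap in the list lies in the $r$-gap $v_0+js$.

Thus $u$ satisfies the relation defining $u_{n+1}$ at all steps of the cycle except possibly the last. It does so at the last step too, because both the increments of $u$ and the values of $\psi$ sum to zero around the cycle. We set $u_{n+1}=u$ on $A_{n+1}$. This proves the first assertion. It also gives
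\[
N_{n+1}=\sum_{j=0}^{q'-1}z^{u(v_0+js)},\qquad u(v_0+q's)-u(v_0)=\sum_{j=0}^{q'-1}\psi(G_{t_0+jp'})=0 .
\]

Since $q'=3cr\pm q$, the sum defining $N_{n+1}$ consists of $c$ full cycles of $v\mapsto v+s$, plus or minus a segment $v_1+js$, $0\le j<q$. Here $v_1=v_0$ for the plus sign and $v_1=v_0-qs$ for the minus sign. In both cases $u(v_1+qs)=u(v_1)$. By \eqref{eq:slope}, $v_1$ lies in a horizontal $q$-gap $G_t$. Lemma \ref{lem:gaps}(b) then gives $u(v_1+js)=u_n(G_{t+jp})$ for $0\le j<q$. Therefore
\[
N_{n+1}=cM\pm N_n=\sum_Gz^{u_n(G)}\,(cB_G\pm1).
\]
The inequalities \eqref{eq:recursion} follow from
\[
k+2\sum_{i=1}^{k-1}z^{\epsilon i}\ \le\ \frac{cB_G\pm1}{c}\ \le\ k+3+2\sum_{i=1}^{k+1}z^{\epsilon i}.
\]

\emph{The count.} By Lemma \ref{lem:neighbors}(b), the number of $q'$-gaps in $G$ differs from $\kappa_0q'/r$ by less than $1$. Every third one is horizontal. So the number of horizontal ones differs from $\kappa_0q'/(3r)=c\kappa_0\pm\kappa_0q/(3r)$ by less than $1$. As $\kappa_0q<3r$, this integer differs from $c\kappa_0$ by at most $1$.
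\end{proof}

Put $L_n=\prod_{i<n}c_ik_i$. If $\sum1/k_n<\infty$, then \eqref{eq:recursion} gives a constant $C$ such that
\begin{equation}\label{eq:iterated}
C^{-1}N_0\prod_{i<n}f_{k_i}(z^{\epsilon_i})\ \le\ \frac{N_n}{L_n}\ \le\ CN_0\prod_{i<n}f_{k_i+2}(z^{\epsilon_i})\qquad\text{for all }n.
\end{equation}

Define the \emph{strips}
\[
\Sigma_n=\{(x,\xi):x\in A_n,\ \ell(\xi)=u_n(x)\},\qquad\Sigma=\bigcup_N\bigcap_{n\ge N}\Sigma_n .
\]
If $x\notin\Z$ and $n$ is large, then Lemma \ref{lem:gaps}(c) and \eqref{eq:u} show that $(x,\xi)\in\Sigma_n$ if and only if $\Phi(x,\xi)\in\Sigma_n$. So $\Sigma$ is $\Phi$-invariant, apart from singular points. It is also $\tau_1$-invariant. If $x\in A_n$ for all large $n$, then $u_n(x)$ is eventually constant. Hence the sets $\tau_{j\omega}\Sigma$, $j\in\Z$, partition $(\liminf A_n)\times\Lambda$.

A \emph{cell} of $\Sigma_n$ is a set $G\times\{u_n(G)\omega\}$, where $G$ is a horizontal $q_n$-gap. We write $\Sigma'_n$ for the union of these $q_n$ cells. It is a fundamental domain for $\tau_1$ on $\Sigma_n$.

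\subsection{Uniqueness and existence of $\nu$}

\begin{proposition}\label{prop:unique}
Let $m$ be a locally finite ergodic invariant measure satisfying \eqref{eq:normal}. Then some translate of $m$ is carried by $\Sigma$, and up to scaling there is only one such measure carried by $\Sigma$. We have $\sum1/k_n<\infty$. If $m$ is carried by $\Sigma$, then the series $h(z)=\sum_jm(\T\times\{j\omega\})z^j$ satisfies
\begin{equation}\label{eq:profile}
C^{-1}N_0\Pi_0\le h\le CN_0\Pi_2
\end{equation}
for some constant $C$. In particular, $\cS<\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:forced}(a) and ergodicity, $m$ is carried by one of the sets $\tau_{j\omega}\Sigma$. We translate so that $j=0$. By Proposition \ref{prop:forced}(b), $m_\xi$ depends only on $\ell(\xi)$.

\emph{Cells have almost equal masses.} Let $G_t$ be a horizontal $q_n$-gap. By Lemmas \ref{lem:gaps}(a) and \ref{lem:neighbors}(a), its length is strictly between $(k_n-2)|\delta_n|$ and $(k_n+3)|\delta_n|$. Over $G_t$, the map $\tau_{\mp1}\Phi^{q_n}$ preserves $m$ and is translation by $\delta_n$. So all intervals of length $|\delta_n|$ in the cell over $G_t$ have the same mass.

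Take such an interval at distance more than $|\delta_n|$ from the ends of $G_t$. By Lemma \ref{lem:gaps}(c) and \eqref{eq:u}, $\Phi$ carries it into the cell over $G_{t+p_n}$, up to a power of $\tau_1$. So this mass is the same number $b_n$ for all cells, and
\begin{equation}\label{eq:cell}
(k_n-2)\,b_n\le m(\text{cell of }\Sigma_n)\le(k_n+3)\,b_n .
\end{equation}

\emph{Uniqueness.} Let $B=G\times\{j\omega\}$, where $G$ is a gap of any convergent. Almost every point lies in $\Sigma_n$ for all large $n$, so $m(B\cap\Sigma_n)\to m(B)$ by dominated convergence. Since $k_n\to\infty$, \eqref{eq:cell} gives
\begin{equation}\label{eq:formula}
m(B)=\lim_{n\to\infty}k_nb_n\cdot\#\{\text{cells of $\Sigma_n$ contained in }B\}.
\end{equation}
The numbers of cells do not depend on $m$. So the ratios of the values $m(B)$ do not depend on $m$, and they determine $m$ up to scaling.

\emph{Summability.} Let $K$ be the set of $(x,\xi)$ such that, for all $n\ge N$, we have $(x,\xi)\in\Sigma'_n$ and $\dist(x,\T\setminus A_n)>4|\delta_n|$. By Proposition \ref{prop:forced}(a) we can fix $N$ so that $m(K)>0$. For $n\ge N$, let $K_n$ be the union of the cells of $\Sigma_n$ that meet $K$.

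Then $K_{n+1}\subset K_n$. The $q_{n+1}$-gaps are shorter than $3|\delta_n|$, by Lemma \ref{lem:neighbors}(a). So $K_{n+1}$ misses an interval of length $|\delta_n|$ at the end of each cell of $K_n$. By \eqref{eq:cell},
\[
m(K_{n+1})\le\Big(1-\frac1{k_n+3}\Big)m(K_n).
\]
Since $0<m(K)\le m(K_n)<\infty$, we conclude that $\sum1/k_n<\infty$.

\emph{The profile.} By Proposition \ref{prop:heights} and summability, the number of cells of $\Sigma_n$ in $\Sigma'_N\cap\dots\cap\Sigma'_n$ is comparable to $L_n$. The mass of this intersection lies between $m(K)$ and $m(\Sigma'_N)$. So $k_nb_n$ is comparable to $1/L_n$. By \eqref{eq:formula}, $h$ is the coefficientwise limit of $k_nb_nN_n$. Now \eqref{eq:profile} follows from \eqref{eq:iterated}. Finally, $h$ has finite coefficients, so $\Pi_0$ does too.
\end{proof}

\begin{proposition}\label{prop:exists}
If $\cS<\infty$, then $\Sigma$ carries a locally finite ergodic invariant measure $\nu$. This measure satisfies \eqref{eq:normal}.
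\end{proposition}

\begin{proof}
Let $W_n(t,\xi)=1/L_n$ if $G_t\times\{\xi\}\subset\Sigma_n$, and $W_n(t,\xi)=0$ otherwise. By \eqref{eq:u}, this is a weight for $p_n/q_n$. The mass it gives to $\T\times\{\xi\}$ is a coefficient of $N_n/L_n$. By Lemma \ref{lem:product} and \eqref{eq:iterated}, this mass is bounded in $n$. Let $m$ be a limit given by Lemma \ref{lem:limit}.

Put $E_n=\Sigma'_0\cap\dots\cap\Sigma'_n$. For $n'\ge n$, Proposition \ref{prop:heights} gives
\[
W_{n'}(E_n)\ge W_{n'}(E_{n'})\ge\prod_{i\ge0}(1-1/k_i)>0 .
\]
So $m(E_n)$ is bounded below. The sets $E_n$ decrease and have finite mass, so $m(\Sigma)\ge m(\bigcap E_n)>0$. Some locally finite ergodic component $\nu$ of $m$ is therefore carried by $\Sigma$. The set $\Sigma$ is disjoint from $\tau_\eta\Sigma$ whenever $\ell(\eta)\ne0$, which gives \eqref{eq:normal}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}(b), (c) and (d)]
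Suppose some locally finite ergodic measure is not Maharam. Then $\beta$ has a ladder by Proposition \ref{prop:forced}. Proposition \ref{prop:unique} applies to every ladder. It shows that $\cS<\infty$, and that the measure is unique up to scaling, translations and powers of $\rho$. Conversely, if some ladder has $\cS<\infty$, then Proposition \ref{prop:exists} provides $\nu$, which is $\tau_1$-invariant by Proposition \ref{prop:forced}(b). In view of Proposition \ref{prop:section}, this proves (c). It also shows that in case (b) every locally finite ergodic measure is Maharam.

It remains to decide when $m_\chi$ is ergodic. Suppose first that almost all of its ergodic components are Maharam. Normalize $m_\chi$ and its components to give $\T\times\{0\}$ mass one. Then $\chi(\xi)=\int\chi_y(\xi)\,dP(y)$ for all $\xi$, where $P$ is a probability measure and $\chi_y$ is the homomorphism attached to the component $y$. Hence
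\[
\int\chi_y(\xi)\,dP\cdot\int\chi_y(\xi)^{-1}dP=\chi(\xi)\chi(-\xi)=1 .
\]
This is the equality case of the Cauchy--Schwarz inequality, so $\chi_y=\chi$ almost everywhere. By part (a), $m_\chi$ is ergodic. This completes the proof of (b).

Now suppose that $m_\chi$ is not ergodic. Then its components that are not Maharam have positive mass. Up to scaling there are only countably many of them. So, after applying a power of $\rho$, we have $m_\chi\ge a\nu$ for some $a>0$. The Maharam property gives $m_\chi\ge a\chi(\eta)(\tau_\eta)_*\nu$ for all $\eta$. Taking $\eta\in\Z$ shows that $\chi(1)=1$. Put $\lambda=\chi(\omega)$. The measures $(\tau_{j\omega})_*\nu$ are mutually singular, so $m_\chi$ dominates a multiple of
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}\lambda^j(\tau_{j\omega})_*\nu .
\end{equation}
This measure gives $\T\times\{0\}$ the mass $h(1/\lambda)$, which must therefore be finite. Conversely, if $\nu$ exists and $h(1/\lambda)<\infty$, then \eqref{eq:sum} is a Maharam measure with $\chi(1)=1$ and $\chi(\omega)=\lambda$, and it is not ergodic.

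We have $f_k(y)\ge3$ for $y\ge1$, and $f_k(y)\le1+\frac2{k(1-y)}$ for $0<y<1$. So by \eqref{eq:profile} and $\sum1/k_n<\infty$, the value $h(1/\lambda)$ is finite exactly when $\lambda^{\epsilon_n}>1$ for all large $n$. The same bound shows that if $\sum1/k_n<\infty$ and the signs are eventually constant, then $\Pi_0$ is finite at some positive number. In that case $\cS<\infty$, so $\nu$ exists. Since $\ell(-\bar w/2)=\Im(w)/\sqrt3$, these statements and their images under $\rho$ give (d).
\end{proof}

\section{The exceptional directions}\label{sect:exceptional}

\subsection{The examples}

In Example \ref{ex:constant}, the full sequence of convergents is a ladder, with $k_n=a_n$ and $\epsilon_n=1$. The constant term of \eqref{eq:product} is $\prod(1+2/a_n)$, which gives the stated criterion. When it is finite, $\Pi_2$ contains no negative powers of $z$. By \eqref{eq:profile}, $\nu$ then lives over an upper half-plane.

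In Example \ref{ex:alternating}, take $p_n/q_n=P_{3n}/Q_{3n}$ and $s_n/r_n=P_{3n+2}/Q_{3n+2}$. The recurrences give $P_{3n+2}=P_{3n+1}+P_{3n}$ and $P_{3n+3}=3P_{3n+2}-P_{3n}$, and likewise for the denominators. So this is a ladder, with $k_n=a_n+1$ and $\epsilon_n=(-1)^n$. Sorting the terms of \eqref{eq:S} by their largest index gives, for any ladder,
\[
\cS=1+\sum_{n\ge0}\frac2{k_n}\sum_{I\subset\{0,\dots,n-1\}}2^{|I|}\,\Prob\Big(0\le-\epsilon_n\sum_{i\in I}\epsilon_iV_i<k_n\Big)\le1+2\sum_{n\ge0}\frac{3^n}{k_n}.
\]
Thus $\cS<\infty$ when $\lambda>3$.

For a lower bound, fix $D\ge2$ such that $\sum_{i<n-D}k_i<k_{n-1}/3$ for all large $n$. Keep only the sets $I$ that contain $n-1$ and none of $n-D,\dots,n-2$. For these, the event in the sum holds whenever $k_{n-1}/3\le V_{n-1}\le2k_{n-1}/3$. So for large $n$ the inner sum is at least $3^{n-D}/2$, and $\cS=\infty$ when $\lambda\le3$.

The proof of Theorem \ref{thm:main}(d) shows that if some $m_\chi$ is not ergodic, then every ladder has eventually constant signs. So all the Maharam measures in this example are ergodic.

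\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
The map $\theta\mapsto\beta$ is a diffeomorphism, so we may work with $\beta$.

For the upper bound we cover all numbers that have a ladder. Fix $d>1/2$, and choose $K$ so that
\[
\vartheta=4\sum_{k\ge K}\sum_{c\ge1}(ck)^{-2d}<1 .
\]
Deleting initial terms, we may assume that $k_n\ge K$ for all $n$. There are countably many choices for the first three fractions of the ladder, and we fix one.

For $n\ge1$, the pair $(s_n,r_n)$ is $\pm(s_{n-1},r_{n-1})$ plus a multiple of $(p_n,q_n)$. So, given the earlier terms, it is determined by $k_n$ and a sign. By \eqref{eq:c}, the pair $(p_{n+1},q_{n+1})$ is then determined by $c_n$ and a sign, and $q_{n+1}\ge c_nk_nq_n$. Hence the sum of $q_n^{-2d}$ over all possible $p_n/q_n$ is $O(\vartheta^n)$. Since $|\beta-p_n/q_n|<q_n^{-2}$, the $d$-dimensional Hausdorff measure of the set is zero.

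For the lower bound, take the numbers of Example \ref{ex:constant} with $2^{n+1}\le a_n<2^{n+2}$. All of them are exceptional. Choose the $a_n$ independently and uniformly, and let $\mu$ be the law of $\beta$. Fixing $a_0,\dots,a_{n-1}$ determines a continued fraction cylinder of mass $2^{-n^2/2+O(n)}$ and length $2^{-n^2+O(n)}$.

Given a short interval $J$, let $n$ be the largest integer such that all cylinders of stage $n$ are longer than $J$. Then $J$ meets at most two of them, and $|J|\ge2^{-n^2-O(n)}$. So $\mu(J)\le|J|^{1/2-o(1)}$ as $|J|\to0$. By the mass distribution principle, the dimension is at least $1/2$.
\end{proof}

\end{document}
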